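\documentclass[twocolumn,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\as}{a_{\rm s}}
\newcommand{\az}{a_{\rm s0}}
\newcommand{\dr}{\delta_{\rm res}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{Optimal Bounds for the Orbital Feshbach Resonance at Arbitrary Energy Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbital Feshbach resonance (OFR) of alkaline-earth-like atoms is usually predicted from zero-field scattering data, by means of the two-channel Huang-Yang pseudopotential, an effective-range model, or quantum defect theory. These approximations come without error bounds. Here we determine exactly what the zero-field data imply, at any gap between the open and closed channels. The Huang-Yang formula, written for a finite matching radius, is exact when the data are taken at a suitable energy between the two channel energies. A value of the scattering length is compatible with the data if and only if an explicit curve passes between the two arms of a hyperbola. This gives upper and lower bounds on the scattering length and on the resonance position, and we construct local potentials that realize every value between them. The bounds give a sufficient condition for the pseudopotential to be accurate, exclude the effective-range prescription in current use, and control the error of quantum defect theory independently of the depth of the wells. We also exhibit a resonance at arbitrarily small gap that the pseudopotential misses.
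\end{abstract}

\maketitle

\section{Introduction}

The interaction in an ultracold gas is commonly tuned with a Feshbach resonance \cite{chin}. For alkaline-earth-like atoms this role is played by the orbital Feshbach resonance (OFR), predicted in Ref.~\cite{ofr} and seen in $^{173}$Yb \cite{pagano,hofer}. At zero magnetic field a $^1$S$_0$ atom and a $^3$P$_0$ atom scatter in two independent channels $|\pm\rangle$. A field mixes them and opens a gap $\delta$ between an open channel (OC) and a closed channel (CC). The short-range potentials are poorly known, so one wants to predict the OC scattering length $\as$ from zero-field data alone.

Cheng, Zhang, and Zhang \cite{source} argued that the two-channel Huang-Yang (HY) pseudopotential \cite{hy,ofr} does this whenever $\delta$ is small compared with the characteristic energy of the interaction. They tested the statement on square wells. Two refinements are available. H\"ofer \textit{et al.} \cite{hofer} added the two effective ranges, in a model later found unsuitable for $^{171}$Yb \cite{bettermann}. Cheng, Zhang, and Zhang \cite{qdt} applied multichannel quantum defect theory (MQDT), which moves the $^{173}$Yb resonance by about 20\%. Their calculation rests on a frame transformation \cite{burke,gao05}, that is, on dropping the coupling of $|+\rangle$ and $|-\rangle$ at short distance. To our knowledge, the error of this step has been assessed only by scale estimates and by comparison with numerical solutions for particular potentials \cite{laskowski}.

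In this paper we find all values of $\as$ that the zero-field data allow. No small parameter is assumed. There are three results.
\begin{itemize}
\item[(i)] The HY formula, written for a finite matching radius, holds exactly if the zero-field data are evaluated at some energy between the OC and CC kinetic energies (Theorem~\ref{t1}).
\item[(ii)] A simple geometric condition is necessary and sufficient for a value of $\as$ to be compatible with the data (Theorem~\ref{t2}). It yields explicit two-sided bounds. Zero-field data of any finite precision, on any finite energy range, cannot improve them.
\item[(iii)] A small gap alone does not justify the HY pseudopotential. We give a counterexample and a sufficient condition. The effective-range model can violate the bounds, whereas the error of MQDT is bounded uniformly over a class of single-well potentials.
\end{itemize}

The comparison principle behind (i) is old. It has been used to bound multichannel phase shifts for known potentials \cite{hahn,gerber}, and related positivity arguments give the causality bounds on effective ranges \cite{wigner,lee}. The role of the singlet-triplet overlap is familiar from the asymptotic bound-state model \cite{abm}. Our proof of optimality builds on Hur's approximation of canonical systems by Schr\"odinger equations \cite{hur}. What we add is the exact criterion in (ii), together with a construction that changes the overlap of the two channels while preserving their separate data to any accuracy.

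Section~\ref{s2} defines the model and the data. Results (i) and (ii) are derived in Sec.~\ref{s3}, and result (iii) is obtained from three cases in Sec.~\ref{s4}. Extensions and limitations are discussed in Sec.~\ref{s5}. The appendices contain the construction of the potentials and an estimate for single wells.

\section{OFR and the zero-field data}\label{s2}

We use the model of Ref.~\cite{source}, with $\hbar$ and the atomic mass set to one. The CC and OC states are $|c\rangle=(|+\rangle+|-\rangle)/\sqrt2$ and $|o\rangle=(|-\rangle-|+\rangle)/\sqrt2$, and
\begin{equation}
\hat H=-\nabla^2+\delta|c\rangle\langle c|+\sum_{j=\pm}U_j(r)|j\rangle\langle j|.
\end{equation}
The potentials are real and bounded; a repulsive core may be cut off at any height. Beyond a radius $b$ they have a common, known tail,
\begin{equation}
U_+(r)=U_-(r)=V(r),\qquad r>b,
\end{equation}
with $V=O(r^{-p})$ for some $p>3$. Examples are $V=0$ and the van der Waals tail $V=-\beta_6^4/r^6$.

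Fix a collision energy $E=k^2$ with $0\le E<\delta$, and put $\bar E=E-\delta/2$. The reduced $s$-wave function $\psi=(\psi_+,\psi_-)^T$ vanishes at $r=0$ and obeys
\begin{equation}
-\psi''+\mathsf U\psi=\sfZ\psi,\qquad
\sfZ=\begin{pmatrix}\bar E&-\delta/2\\-\delta/2&\bar E\end{pmatrix},
\label{radial}
\end{equation}
where $\mathsf U={\rm diag}(U_+,U_-)$. The eigenvalues of $\sfZ$ are $E$ and $E-\delta$.

Let $f$ and $g$ solve $-u''+Vu=Eu$ for $r\ge b$, with $f\to\sin(kr)/k$ and $g\to\cos kr$ at infinity. For $E=0$ this means $f-r\to0$ and $g\to1$. In both cases $f'g-fg'=1$. We write $\xi[u]=(u(b),u'(b))^T$, and denote by $\ell(a)$ the line spanned by $\xi[f-ag]$, with $\ell(\infty)$ spanned by $\xi[g]$. Every line through the origin of the plane is $\ell(a)$ for exactly one $a\in\mathbb R\cup\{\infty\}$.

Let $\chi$ be the decaying solution in the tail at energy $E-\delta$, and define the length $A$ by $\xi[\chi]\in\ell(A)$. It does not depend on the inner potentials. For example,
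\begin{equation}
A=b+1/\sqrt\delta\qquad(V=0,\ E=0).\label{Afree}
\end{equation}
The scattering solution of Eq.~(\ref{radial}) satisfies
\begin{equation}
\xi[\psi_o]\in\ell(\as),\qquad \xi[\psi_c]\in\ell(A),\label{bc}
\end{equation}
with $\xi[\psi_o]\neq0$. Here $\as=-\tan\eta/k$, and $\eta$ is the OC phase shift. At $E=0$ this is the usual scattering length, and an OFR is a gap $\dr$ at which $\as=\infty$.

Next let $u_\pm$ be the regular solutions of the uncoupled equations $-u''+U_\pm u=\epsilon u$ on $[0,b]$. The \emph{zero-field data} are the two functions $a_\pm(\epsilon)$ defined by
\begin{equation}
\xi[u_\pm]\in\ell\big(a_\pm(\epsilon)\big).
\end{equation}
They carry the same information as the energy-dependent quantum defects. For $\epsilon>0$ they are equivalent to the single-channel phase shifts, and for $\epsilon<0$ they are the analytic continuations. If $E=0$, then $a_\pm(0)$ are the zero-field scattering lengths $a^{(\pm)}$, and we write $\az=(a^{(+)}+a^{(-)})/2$.

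Where $a_\pm$ is finite we normalize $u_\pm$ by $\xi[u_\pm]=\xi[f-a_\pm g]$. Integration of $(u'\partial_\epsilon u-u\,\partial_\epsilon u')'=u^2$ gives
\begin{equation}
\frac{da_\pm}{d\epsilon}=-N_\pm(\epsilon),\qquad N_\pm=\int_0^bu_\pm^2\,dr>0.\label{slope}
\end{equation}
The same identity on $[b,\infty)$ shows that $dA/d\delta<0$.

Exact data at all energies would determine $U_\pm$, by the Borg-Marchenko theorem. Actual data have finite precision and cover a finite range, which motivates the following definition. A value of $\as$ is \emph{compatible} with given data if there is a sequence of pairs of bounded local potentials, all with the given $b$ and $V$, such that each pair has exactly this $\as$ and their data converge to the given data. Convergence is uniform on every bounded interval of $\epsilon$, with $\mathbb R\cup\{\infty\}$ regarded as a circle.

\section{Scattering lengths compatible with the data}\label{s3}

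\subsection{The criterion}

For a trial value $\as$, consider the relation
\begin{equation}
a_+a_-+\as A=\tfrac12(a_++a_-)(\as+A),\label{harm}
\end{equation}
where infinite values are understood in homogeneous coordinates. It can be rearranged as
\begin{equation}
\frac1{\as-A}=\frac12\left[\frac1{a_+-A}+\frac1{a_--A}\right],\label{mean}
\end{equation}
and for $\as=\infty$ it reads $a_++a_-=2A$. With $a_\pm=a^{(\pm)}$ and $A=1/\sqrt\delta$, it is the HY result of Refs.~\cite{ofr,source}.

We now allow the two channels different energies. Let $\Gamma$ be the set of pairs $(\epsilon_+,\epsilon_-)$ for which Eq.~(\ref{harm}) holds with $a_\pm=a_\pm(\epsilon_\pm)$. Its connected components will be called \emph{branches}. They are fixed by the data, the tail, and the trial value. We use the coordinates
\begin{equation}
x=\epsilon_+-\bar E,\qquad y=\epsilon_--\bar E.
\end{equation}

\begin{theorem}\label{t1}
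For any potentials and any $0\le E<\delta$, the exact $\as$ satisfies Eq.~(\ref{harm}) with $a_\pm=a_\pm(\epsilon)$ for some $\epsilon\in[E-\delta,E]$.
\end{theorem}

\begin{theorem}\label{t2}
A value $\as\ne A$ is compatible with the zero-field data if and only if some branch of $\Gamma$ lies entirely in the region
\begin{equation}
xy\le\delta^2/4.\label{hyp}
\end{equation}
\end{theorem}

To prove these statements, let $\hat L$ be the operator $-d^2/dr^2+\mathsf U$ on $[0,b]$, with $\psi(0)=0$ and the conditions (\ref{bc}). It is self-adjoint and bounded below, and its spectrum is discrete. For a real symmetric matrix $\mathsf M$, let $\lambda_n(\mathsf M)$ be the $n$th eigenvalue of $\hat L-\mathsf M$. By the min-max principle,
\begin{equation}
\mathsf M-\mathsf M'\ge\gamma\mathbf 1\ \Longrightarrow\ \lambda_n(\mathsf M)\le\lambda_n(\mathsf M')-\gamma.\label{minmax}
\end{equation}

We first relate $\hat L$ to $\Gamma$. Let $\sfD={\rm diag}(\epsilon_+,\epsilon_-)$. A zero mode of $\hat L-\sfD$ has $\psi_\pm\propto u_\pm$. For $\as\ne A$ the conditions (\ref{bc}) are equivalent to
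\begin{equation}
\xi[\psi_-]=J\,\xi[\psi_+],\label{J}
\end{equation}
where $J$ is the linear map equal to $+1$ on $\ell(A)$ and $-1$ on $\ell(\as)$. A zero mode therefore exists exactly when $J\ell(a_+)=\ell(a_-)$. This means $a_\pm=(\alpha A\mp\beta\as)/(\alpha\mp\beta)$ for some ratio $\alpha:\beta$, and eliminating the ratio gives Eq.~(\ref{harm}). The zero mode is unique up to a factor, and neither of its components vanishes identically. For $\as=A$ the channels decouple, and a zero mode exists when $a_+=A$ or $a_-=A$. This is again Eq.~(\ref{harm}). In all cases, $\Gamma$ is the union of the sets $\Gamma_n=\{\lambda_n(\sfD)=0\}$.

Each line $\epsilon_+-\epsilon_-=d$ meets $\Gamma_n$ once, at
\begin{equation}
\epsilon_\pm=\mu_n(d)\pm\frac d2,\quad \mu_n(d)=\lambda_n\Big({\rm diag}\big(\tfrac d2,-\tfrac d2\big)\Big).
\end{equation}
For $\as\neq A$ the eigenvalues are simple, so the $\Gamma_n$ are disjoint analytic curves and are exactly the branches. They are eigencurves in the sense of Ref.~\cite{binding}. Let $\rho_\pm>0$ be the $L^2$ norms of the components of the normalized zero mode. The Hellmann-Feynman theorem gives
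\begin{equation}
\rho_+^2\,dx+\rho_-^2\,dy=0\quad\text{along }\Gamma_n.\label{HF}
\end{equation}
Thus $x$ increases and $y$ decreases with $d$.

\begin{proof}[Proof of Theorem~\ref{t1}]
For the exact $\as$ we have $\lambda_n(\sfZ)=0$ for some $n$. Since $E-\delta\le\sfZ\le E$, Eq.~(\ref{minmax}) gives $E-\delta\le\mu_n(0)\le E$. Take $\epsilon=\mu_n(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
\emph{Necessity.} Suppose first that the given potentials produce $\as$, so that $\lambda_n(\sfZ)=0$ for some $n$. The matrix
\begin{equation}
\sfD-\sfZ=\begin{pmatrix}x&\delta/2\\ \delta/2&y\end{pmatrix}
\end{equation}
is positive or negative definite when $xy>\delta^2/4$. At such points $\lambda_n(\sfD)\ne0$ by Eq.~(\ref{minmax}). Hence $\Gamma_n$ lies in the region (\ref{hyp}).

For a sequence of potentials that produce $\as$, each member has such a branch. The corresponding functions $\mu(d)$ have Lipschitz constant $1/2$ and satisfy $\mu(0)\in[E-\delta,E]$, so a subsequence converges locally uniformly. The limit curve obeys (\ref{hyp}), and it lies in $\Gamma$ because the data converge. It is continuous and defined for all $d$, so it is a branch.

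\emph{Sufficiency.} Let $\Gamma_n$ lie in the region (\ref{hyp}). We claim that at some point of $\Gamma_n$, and for some $s\in[-1,1]$,
\begin{equation}
x\rho_++\frac{s\delta}2\rho_-=0,\qquad y\rho_-+\frac{s\delta}2\rho_+=0.\label{balance}
\end{equation}
If $\Gamma_n$ contains $x=y=0$, take that point and $s=0$. Otherwise $x=y=x_0\neq0$ at $d=0$. We show that $xy$ vanishes at some $d>0$.

Let $x_0>0$, and suppose $y>0$ for all $d>0$. Then $x>d$, so $0=\lambda_n(\sfD)\le\lambda_n({\rm diag}(\bar E+d,\bar E))$. The right side tends to $-\infty$ as $d\to\infty$, as one sees from $n$ fixed trial functions in channel $+$ that vanish near both ends. This is a contradiction.

Let $x_0<0$, and suppose $x<0$ for all $d>0$. Then $y\to-\infty$, and (\ref{hyp}) gives $x=O(1/|y|)$. The line $J\ell(a_+)$ depends smoothly on $x$, so it approaches its limit with an angle $O(1/|y|)$. But this line equals $\ell(a_-)$, and for a bounded potential $u_-(b)/u_-'(b)=|y|^{-1/2}[1+o(1)]$. The two rates contradict each other.

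By symmetry $xy$ also vanishes at some $d<0$. It therefore has a positive maximum in between. At the maximum Eq.~(\ref{HF}) gives $x\rho_+^2=y\rho_-^2$. Both of Eqs.~(\ref{balance}) then hold with $s=-2x\rho_+/(\delta\rho_-)$, and $s^2=4xy/\delta^2\le1$. This proves the claim.

Equations (\ref{balance}) say that the energy shifts $x,y$ exactly reproduce the magnetic coupling if the two inner wave functions have normalized overlap $s$. In Appendix~\ref{appA} we show that, whenever they hold, there are potentials that produce $\as$ and have data arbitrarily close to the given ones. This completes the proof.
\end{proof}

\subsection{Explicit bounds}

The boundary of the region (\ref{hyp}) is the hyperbola
\begin{equation}
\epsilon_\pm(t)=\bar E+\tfrac12\delta\,t^{\pm1},\qquad t\ne0.
\end{equation}
Let $F_\pm(\epsilon)$ be functions with no pole in $[E-\delta,E]$, and let $I_\pm$ be the largest pole-free open intervals containing this range. For those $t$ with $\epsilon_\pm(t)\in I_\pm$, which include $t=\pm1$, define
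\begin{equation}
\langle F\rangle_t=\tfrac12\big[F_+(\epsilon_+(t))+F_-(\epsilon_-(t))\big].
\end{equation}

\begin{corollary}\label{c1}
Let $A$ be finite. If $R_\pm=1/(a_\pm-A)$ have no pole in $[E-\delta,E]$, the compatible values of $\as$ are exactly those with
\begin{equation}
\sup_{t<0}\langle R\rangle_t\le\frac1{\as-A}\le\inf_{t>0}\langle R\rangle_t.\label{boundR}
\end{equation}
If $E=0$ and $a_\pm$ have no pole in $[-\delta,0]$, an OFR at the gap $\delta$ is compatible with the data exactly when
\begin{equation}
\sup_{t>0}\langle a\rangle_t\le A(\delta)\le\inf_{t<0}\langle a\rangle_t.\label{boundA}
\end{equation}
\end{corollary}

\begin{proof}
In the first case Theorem~\ref{t1} excludes $\as=A$, and we put $F_\pm=R_\pm$ and $T=1/(\as-A)$. In the second case we put $F_\pm=-a_\pm$ and $T=-A$. The functions $F_\pm$ increase strictly on $I_\pm$. In the rectangle $I_+\times I_-$ the set $\Gamma$ is given by $F_++F_-=2T$, so it is empty or a single decreasing arc.

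A branch obeying (\ref{hyp}) contains a point $P$ with $\epsilon_+=\epsilon_-\in[E-\delta,E]$, and hence contains the arc. Suppose $\langle F\rangle_t<T$ for some $t>0$. Move from this point of the hyperbola to its componentwise maximum with $P$. On the way we meet the arc at a point with $xy>\delta^2/4$, which is impossible. The case $t<0$ follows with the componentwise minimum.

Conversely, assume the inequalities. Those for $t=\pm1$ show that the arc is not empty. If a point of the arc violated (\ref{hyp}), scaling $(x,y)$ down to the hyperbola would violate one of the inequalities. The branch can leave the rectangle only where $F_+$ and $F_-$ diverge with opposite signs. That is a corner with $xy<0$, and by Eq.~(\ref{HF}) the branch then stays in the same quadrant.
\end{proof}

Every allowed $t$ gives a valid bound. In particular, $t=\pm1$ gives
\begin{equation}
\az\le A(\dr)\le\az+\frac12\int_{-\dr}^0(N_++N_-)\,d\epsilon.\label{simple}
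\end{equation}
If the data are linearized with Eq.~(\ref{slope}), the best choices are $t=\pm\sqrt{N_-/N_+}$, and the two ends of the interval (\ref{boundA}) become
\begin{equation}
\az+\frac\delta4\left(\sqrt{N_+}\mp\sqrt{N_-}\right)^2.\label{linear}
\end{equation}
To first order in the gap, the unavoidable uncertainty in $A(\dr)$ is therefore $\delta\sqrt{N_+N_-}$.

These bounds say where a resonance can be. The next statement shows that it is actually there.

\begin{corollary}\label{c2}
Let $E=0$. Let $\delta_1<\delta_2$ be gaps at which the right and the left inequality of (\ref{simple}), respectively, are equalities. Suppose that $A$ is finite on $[\delta_1,\delta_2]$, and that $a_+$ and $a_-$ are finite and have disjoint ranges on $[-\delta_2,0]$. Then there is exactly one OFR in $[\delta_1,\delta_2]$.
\end{corollary}

\begin{proof}
The inner operator with the condition $\ell(\infty)$ in both channels has no eigenvalue in $[-\delta_2,0]$. By Eq.~(\ref{minmax}), subtracting any symmetric $\mathsf M$ with $-\delta_2\le\mathsf M\le0$ leaves it invertible. The regular matrix solution of $-\Psi''+\mathsf U\Psi=\mathsf M\Psi$ can therefore be normalized to match $f\mathbf 1-g\,\sfa(\mathsf M)$ at $b$, with $\sfa$ symmetric. As in Eq.~(\ref{slope}), $d\sfa=-\int_0^b\Psi^T d\mathsf M\,\Psi\,dr$. Hence $\sfa(\sfZ)$ is nondecreasing in $\delta$, and
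\begin{equation}
{\rm diag}\big(a_\pm(0)\big)\le\sfa(\sfZ)\le{\rm diag}\big(a_\pm(-\delta)\big).
\end{equation}
The conditions (\ref{bc}) give $\as=\sfa_{oo}+\sfa_{oc}^2/(A-\sfa_{cc})$. The denominator decreases strictly with $\delta$, is nonnegative at $\delta_1$, and is nonpositive at $\delta_2$. Finally, $\sfa_{oc}=(\sfa_{--}-\sfa_{++})/2$ is nonzero because the ranges are disjoint.
\end{proof}

\section{Huang-Yang pseudopotential and its refinements}\label{s4}

We now set $E=0$ and compare the existing approximations with the exact results in three cases.

\medskip
Case (a): \textit{The range and the inner norms are small, and the HY pseudopotential is accurate.}
For $V=0$, Eqs.~(\ref{Afree}) and (\ref{simple}) give
\begin{equation}
0\le\frac1{\sqrt{\dr}}-(\az-b)\le\dr N_{\max},\label{hyerr}
\end{equation}
where $N_{\max}$ is the largest value of $N_\pm$ on $[-\dr,0]$. For $\az>b$ the left inequality implies $\dr\le(\az-b)^{-2}$. The HY prediction $1/\sqrt{\dr}=\az$ thus has the error bound
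\begin{equation}
-\frac b{\az}\le\frac1{\az\sqrt{\dr}}-1\le\frac{N_{\max}}{\az(\az-b)^2}-\frac b{\az}.
\end{equation}
It is accurate if $b\ll\az$ and, in addition, $N_{\max}\ll\az^3$. The size of the norms can be read from the effective ranges $r^{(\pm)}$, since Bethe's formula \cite{bethe} gives
\begin{equation}
N_\pm(0)=\big(a^{(\pm)}\big)^2\Big(b-\frac{r^{(\pm)}}2\Big)-a^{(\pm)}b^2+\frac{b^3}3.
\end{equation}

\medskip
Case (b): \textit{The gap is arbitrarily small, but the HY pseudopotential misses the OFR.}
This already happens in the square-well model of Ref.~\cite{source}. Set $b=1$, $V=0$, and $U_\pm=-q_\pm$. Choose $q_+$ near $\pi^2/4$ and $q_-$ near $9\pi^2/4$, so that $a^{(\pm)}=\pm a$ with $a\gg1$. Then $\az=0$, and the HY result $\as=a^2\sqrt\delta$ is finite at every gap.

The exact logarithmic-derivative matrix at $b$ is
\begin{equation}
\mathsf Y=h\big({\rm diag}(q_+,q_-)+\sfZ\big),\quad h(q)=\sqrt q\cot\sqrt q.
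\end{equation}
Here $h(q_\pm)=1/(1\mp a)$ and $h'(q_\pm)=-1/2+O(1/a)$. The function $h$ is analytic near both depths, so
\begin{align}
Y_{\pm\pm}&=\frac1{1\mp a}+\frac\delta4+O(\delta/a+\delta^2),\\
Y_{+-}&=-\frac\delta2\,\frac{h(q_+)-h(q_-)}{q_+-q_-}+O(\delta^2).\label{Ypm}
\end{align}
For the chosen depths $Y_{+-}=O(\delta/a+\delta^2)$. A resonance requires $\psi_o'=0$ and $\psi_c'=-\sqrt\delta\,\psi_c$ at $b$, that is, $\det\mathsf Y+\sqrt\delta\,Y_{oo}=0$, where $Y_{oo}=(Y_{++}+Y_{--})/2-Y_{+-}$. Put $\sqrt\delta=\tau a^{-2/3}$. Uniformly for bounded $\tau$,
\begin{equation}
a^2\big(\det\mathsf Y+\sqrt\delta\,Y_{oo}\big)=\frac{\tau^3}4-1+O(a^{-2/3}).\label{cubic}
\end{equation}
This changes sign near $\tau^3=4$. The OC amplitude does not vanish there, because $Y_{oc}\simeq1/a\ne0$. Restoring $b$, we find an OFR at
\begin{equation}
\dr=\left(\frac4{ba^2}\right)^{2/3}\Big[1+O\big((b/a)^{2/3}\big)\Big].
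\end{equation}
Since $\dr b^2\to0$ as $a/b\to\infty$, the small-gap condition of Ref.~\cite{source} holds to any desired accuracy. So that condition does not ensure the validity of the pseudopotential, and a small-gap OFR does not require $\az\gg b$.

Now take both depths near $\pi^2/4$, again with $a^{(\pm)}=\pm a$. Equation~(\ref{Ypm}) gives $Y_{+-}=\delta/4+O(\delta/a+\delta^2)$. The term $\tau^3/4$ drops out of Eq.~(\ref{cubic}), and there is no resonance on this scale. The two systems have the same scattering lengths, and all four effective ranges tend to $b$. They differ in the overlap of the inner wave functions.

\medskip
Case (c): \textit{The potentials are single wells with a van der Waals tail, and the bounds are narrow.}
Suppose each $U_\pm$ is convex and nonincreasing up to its minimum, and nondecreasing from there to $b$, where it joins $V=-\beta_6^4/r^6$ continuously. Appendix~\ref{appB} bounds $N_\pm$ by boundary values alone. To leading order in $b^2/\beta_6^2$ and $\delta b^6/\beta_6^4$, the bound is
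\begin{equation}
N_\pm\le\frac{2b^4}{\beta_6^2}\,\frac{(a_\pm-\bar a)^2+\bar a^2}{\bar a},\quad
\bar a=\frac{2\pi\beta_6}{\Gamma(1/4)^2}.\label{vdw}
\end{equation}
It is independent of the depths and of the number of bound states. Combined with Theorem~\ref{t1} and Eq.~(\ref{simple}), it confines $\as$ and $\dr$ using only $a^{(\pm)}$, $\beta_6$, and $b$. The MQDT of Ref.~\cite{qdt} corresponds to continuing the tail inward to hard cores of vanishing radius. That is a limit of such wells, so its prediction lies in the same interval, whose width bounds its error.

For $^{173}$Yb we make the following leading-order estimates. We take $a^{(+)}=1878a_0$ and $a^{(-)}=219.7a_0$ \cite{hofer}, and $\beta_6=169.6a_0$ with a Zeeman slope of 560~Hz/G \cite{qdt}, where $a_0$ is the Bohr radius. For illustration we assume a pure van der Waals tail beyond $b=30a_0$. In the MQDT limit, $A$ is the scattering length of a well whose last level is at $-\delta$. It obeys \cite{gao04}
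\begin{equation}
\delta\simeq\frac{1+0.918\zeta-0.947\zeta^2}{(A-\bar a)^2},\qquad\zeta=\frac{\bar a}{A-\bar a}.
\end{equation}
The resonance, $A=\az$, then lies near 43~G. There Eq.~(\ref{vdw}) gives $\delta N_+\lesssim2.6a_0$ and $\delta N_-\lesssim0.02a_0$. The interval (\ref{simple}) fixes $\dr$ to about 0.3\%, compared with the 20\% error of the HY pseudopotential. If $N_\pm$ are also known, Eq.~(\ref{linear}) reduces the width to about 0.05\% or less. The zero crossing, $A=a^{(+)}a^{(-)}/\az$, lies near 450~G, and Theorem~\ref{t1} confines it to an interval of relative width below 1\%.

This interval excludes the 319~G given by the effective-range model \cite{hofer} for the same scattering lengths. (The value measured in a gas at finite temperature is 417(7)~G \cite{hofer}.) The disagreement begins at first order in $\delta$. That model replaces $1/a^{(\pm)}$ by $1/a^{(\pm)}+r^{(\pm)}\delta/4$ in the HY formula. If the two channels have equal data, with positive scattering length and effective range, it gives $\as<a^{(\pm)}$. For small $\delta$, Theorem~\ref{t1} and Eq.~(\ref{slope}) require $\as\ge a^{(\pm)}$ instead.

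\section{Discussion}\label{s5}

We have found the set of OC scattering lengths that is compatible with given zero-field data, for any gap and any collision energy below the CC threshold. The results do not depend on whether the resonance is attributed to a bound state or to the continuum of the CC \cite{source}. An energy-dependent frame transformation evaluates the data at one chosen point of the $(\epsilon_+,\epsilon_-)$ plane. Evaluating the same formula along a hyperbola gives rigorous bounds that cannot be improved.

The equal mixing of the two channels is not essential. Let $|c\rangle=\cos\vartheta|+\rangle+\sin\vartheta|-\rangle$ with $0<\vartheta<\pi/2$, as in two-channel models of alkali atoms. Then $J$ has the eigenvalues $\tan\vartheta$ and $-\cot\vartheta$, and its determinant is still $-1$. The weights in Eq.~(\ref{mean}) become $\sin^2\vartheta$ for $a_+$ and $\cos^2\vartheta$ for $a_-$. The proofs of both theorems apply unchanged if $x$ and $y$ are measured from the diagonal entries of $\sfZ$ and the coupling $\delta/2$ is replaced by $\delta\sin\vartheta\cos\vartheta$.

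Optimality refers to the class of all bounded local potentials. The potentials of Appendix~\ref{appA} oscillate rapidly and in general have many additional deep levels. Information on the shape of the wells may therefore narrow the bounds, although it cannot invalidate them. In particular, we do not claim that the constant in Eq.~(\ref{vdw}) is the best possible. The percentages in case (c) measure only the effect of the unknown inner region. A comparison with experiment must also include the uncertainty of $a^{(\pm)}$, the temperature, and higher dispersion terms. The last two can be treated within the theorems, through $E$ and $V$.

\appendix

\section{Potentials that realize the compatible values}\label{appA}

Let $(\epsilon_+^*,\epsilon_-^*)$ be a point of $\Gamma$, with coordinates $(x,y)$, at which Eqs.~(\ref{balance}) hold. Let $(\phi_+,\phi_-)$ be the real normalized zero mode of $\hat L-\sfD$ at this point. Put $\xi_j=\xi[\phi_j]$, so that $\xi_-=J\xi_+$. We construct the sequence of potentials required for Theorem~\ref{t2}. Lengths are measured in a fixed unit.

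\emph{Step 1: potentials as plane curves.}
Let $\bv_j(r)\in\mathbb R^2$ solve $\bv_j''=(U_j-\epsilon_j^*)\bv_j$ with
\begin{equation}
\bv(b)=\begin{pmatrix}1\\0\end{pmatrix},\quad
\bv'(b)=\begin{pmatrix}0\\1\end{pmatrix},\quad
\det(\bv,\bv')\equiv1.\label{curve}
\end{equation}
Conversely, any smooth curve satisfying (\ref{curve}) has $\bv''\parallel\bv$ and so defines a smooth potential on $[0,b]$.

Write $\psi_j=\bv_j\cdot\bz_j$ and $\psi_j'=\bv_j'\cdot\bz_j$. The equation $-\psi_j''+(U_j-\epsilon_j^*)\psi_j=S_j$ becomes
\begin{equation}
\bz_j'=S_j\,\Omega\bv_j,\qquad\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\label{canon}
\end{equation}
and $\bz_j(b)=\xi[\psi_j]$. Since $\phi_j=\bv_j\cdot\xi_j$ vanishes at the origin, regularity means $\bz_j(0)=c_j\xi_j$ for some constant $c_j$. For the uncoupled problem at energy $\epsilon$, the source is $S_j=(\epsilon-\epsilon_j^*)\psi_j$. For Eq.~(\ref{radial}), with both inner potentials lowered by a constant $\lambda$, the sources are
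\begin{equation}
\begin{split}
S_+&=(\lambda-x)\psi_+-\tfrac12\delta\,\psi_-,\\
S_-&=(\lambda-y)\psi_--\tfrac12\delta\,\psi_+.
\end{split}\label{sources}
\end{equation}
The data thus depend on the products $\bv_j\bv_j^T$, while the coupling involves $\bv_+\bv_-^T$ and its transpose.

We need two lemmas. The first adapts the idea of Ref.~\cite{hur}, using Milne's amplitude-phase form \cite{milne}. The second is standard.

\begin{lemma}\label{l1}
Smooth curves that satisfy (\ref{curve}) and have a prescribed direction at $r=0$ are dense in $L^2([0,b];\mathbb R^2)$.
\end{lemma}

\begin{proof}
It suffices to approximate a step function with nonzero values $B_i(\cos\theta_i,\sin\theta_i)^T$, $B_i>0$. For any smooth $\theta$ with $\theta'>0$, the curve $\bv=(\theta')^{-1/2}(\cos\theta,\sin\theta)^T$ has $\det(\bv,\bv')=1$. Divide the steps into cells shorter than $\varepsilon$. Take $\theta'=B_i^{-2}$, except in neighborhoods of the cell ends with total length at most $\varepsilon$. In these neighborhoods keep $\theta'\ge\min_i(1,B_i^{-2})$.

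The increment of $\theta$ across each neighborhood can be any sufficiently large number. We can therefore make $\theta$ start at the prescribed angle, enter each cell at $\theta_i$, and equal $r-b$ near $b$, all modulo $2\pi$. The curve is bounded uniformly in $\varepsilon$. Outside the neighborhoods it differs from the step function by $O(\varepsilon)$, so it converges in $L^2$.
\end{proof}

\begin{lemma}\label{l2}
Let $M_\nu$ and $M$ be matrix functions bounded in $L^1[0,b]$, and let $K_\nu(r)=\int_0^r(M_\nu-M)\to0$ uniformly. Then the solutions of $X_\nu'=M_\nu X_\nu$ converge uniformly to the solution of $X'=MX$ with the same initial value.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
X_\nu-X=\int_0^rM_\nu(X_\nu-X)+K_\nu X-\int_0^rK_\nu MX.
\]
Now apply Gronwall's inequality.
\end{proof}

In our applications this estimate is uniform for complex $\epsilon$ and $\lambda$ in bounded sets.

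\emph{Step 2: giving the two wave functions the same shape.}
The function
\begin{equation}
\sigma_j(r)=\frac b{\rho_j^2}\int_0^r\phi_j^2\,dr'
\end{equation}
is an increasing $C^1$ bijection of $[0,b]$, because $\phi_j$ has finitely many zeros. Away from these zeros, define a curve $\bw_j$ by
\begin{equation}
\bw_j(\sigma_j(r))=\frac{\rho_j}{\sqrt b}\,\frac{\bv_j(r)}{\phi_j(r)}.
\end{equation}
It has the two properties
\begin{equation}
\bw_j\bw_j^T\,d\sigma_j=\bv_j\bv_j^T\,dr,\qquad\bw_j\cdot\xi_j=\frac{\rho_j}{\sqrt b}.\label{two}
\end{equation}
The first shows that $\bw_j\in L^2$. It also shows that replacing $\bv_j$ by $\bw_j$ in the uncoupled problem is only a change of variable, so the data are unchanged at every energy. The second says that both components of the zero mode have become constant.

\emph{Step 3: adjusting the overlap.}
For $\nu=1,2,\dots$, let $s_\nu(r)$ take the values $\pm1$, with period $b/\nu$ and mean $s$. By Lemma~\ref{l1}, choose curves $\bv_{j,\nu}$ obeying (\ref{curve}), parallel to $\bv_j$ at $r=0$, such that
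\begin{equation}
\|\bv_{+,\nu}-\bw_+\|_2\to0,\qquad\|\bv_{-,\nu}-s_\nu\bw_-\|_2\to0.
\end{equation}
They define potentials $U_{j,\nu}$, which we continue by $V$ beyond $b$. Since $s_\nu^2=1$, we have $\bv_{j,\nu}\bv_{j,\nu}^T\to\bw_j\bw_j^T$ in $L^1$. By Lemma~\ref{l2} and Step 2, the data of $U_{j,\nu}$ converge to the given data.

The primitives of $\bv_{+,\nu}\bv_{-,\nu}^T$ converge uniformly to those of $s\,\bw_+\bw_-^T$. Indeed, $\int_0^r(s_\nu-s)G\to0$ uniformly for step functions $G$, and by density for all $G\in L^1$. Hence the coupled solutions converge to those of a limit system. It consists of Eqs.~(\ref{canon}) and (\ref{sources}), with $\bv_j$ replaced by $\bw_j$ and $\delta/2$ by $s\delta/2$.

At $\lambda=0$ the constants $\bz_j=\xi_j$ solve the limit system, because Eqs.~(\ref{balance}) and (\ref{two}) make both sources vanish. They also satisfy the boundary condition (\ref{J}).

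\emph{Step 4: meeting the boundary condition exactly.}
Start the $\nu$th coupled system from $\bz_j(0)=c_j\xi_j$. Let $\Delta_\nu(\lambda)$ be the determinant of the linear map
\begin{equation}
(c_+,c_-)\mapsto\bz_-(b)-J\bz_+(b).
\end{equation}
It is entire. Its zeros are the eigenvalues of the self-adjoint operator $\hat L-\sfZ$ built from $U_{j,\nu}$, so they are real. By Step 3, $\Delta_\nu$ converges locally uniformly to the determinant $\Delta$ of the limit system, and $\Delta(0)=0$.

To see that $\Delta\not\equiv0$, take a solution of the limit system that obeys both boundary conditions, with ${\rm Im}\,\lambda\ne0$. Equation~(\ref{canon}) gives
\begin{equation}
\frac d{dr}\sum_j\bz_j^\dagger\Omega\bz_j=-2i\,{\rm Im}\,\lambda\sum_j|\bw_j\cdot\bz_j|^2.
\end{equation}
The sum on the left vanishes at $r=0$ because the $\xi_j$ are real. It vanishes at $r=b$ because $J^T\Omega J=(\det J)\Omega=-\Omega$. So $\bw_j\cdot\bz_j=0$ almost everywhere, and the $\bz_j$ are constant. Equation~(\ref{two}) then forces $c_j=0$. Thus $\Delta(\lambda)\ne0$ for nonreal $\lambda$.

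By Hurwitz's theorem, $\Delta_\nu$ has a zero $\lambda_\nu\to0$, which is real. For the inner potentials $U_{j,\nu}-\lambda_\nu$, Eq.~(\ref{radial}) has a nonzero real regular solution $\psi$ that satisfies (\ref{bc}). The data still converge.

\emph{Step 5: ensuring an OC amplitude.}
If $\xi[\psi_o]\ne0$, we are done. Otherwise $\psi$ is a bound state, and we modify the potentials at fixed $\nu$. By Eq.~(\ref{J}) both $\xi[\psi_\pm]$ are nonzero, so there is a closed interval in $(0,b)$ on which neither $\psi_+$ nor $\psi_-$ vanishes.

Integrate Eq.~(\ref{radial}) inward from $b$, with the same $\xi[\psi_c]$ and with $\xi[\psi_o]$ a vector of small length $\varepsilon>0$ in $\ell(\as)$. Join this solution to $\psi$ with a smooth cutoff across the interval. The resulting function solves Eq.~(\ref{radial}) up to a remainder $O(\varepsilon)$ supported in the interval. Divide each component of the remainder by the corresponding component of the function, and absorb the quotient in the potential. The new pair has exactly the scattering length $\as$.

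Choose $\varepsilon$ so that the potentials change by less than $1/\nu$. This adds a term of order $1/\nu$ in $L^1$ to the coefficients of Eq.~(\ref{canon}), so the data still converge by Lemma~\ref{l2}. Hence $\as$ is compatible with the data.

\section{Inner norm of a single well}\label{appB}

Let $U$ be continuous and piecewise $C^1$, convex and nonincreasing on $[0,r_m]$, and nondecreasing on $[r_m,b]$. Put $W=\epsilon-U$ and assume $W(b)>0$. We show that the regular solution satisfies
\begin{equation}
\int_0^bu^2\,dr\le2b\,Q(b),\qquad Q=u^2+\frac{u'^2}W.\label{norm}
\end{equation}

On $[r_m,b]$ we use the classical Sonin argument. There $Q'=u'^2(1/W)'\ge0$, so $u^2\le Q\le Q(b)$.

On $[0,r_m]$ let $\mathcal E=u'^2+Wu^2$. Then $\mathcal E(0)\ge0$ and $\mathcal E'=W'u^2\ge0$. Concavity of $W$ gives $W(r_m)\le W+(r_m-r)W'$, and hence
\begin{equation}
W(r_m)\,u^2\le\mathcal E+(r_m-r)\mathcal E'.
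\end{equation}
Integration by parts yields
\begin{equation}
W(r_m)\int_0^{r_m}u^2\,dr\le2\int_0^{r_m}\mathcal E\,dr\le2r_m\mathcal E(r_m).
\end{equation}
Since $\mathcal E(r_m)=W(r_m)Q(r_m)$, this region contributes at most $2r_mQ(b)$ to the norm. The total is at most $(b+r_m)Q(b)$, which proves (\ref{norm}).

For the van der Waals tail at $E=0$,
\begin{align}
f&=\Gamma(3/4)\sqrt{\beta_6r/2}\;J_{-1/4}(\beta_6^2/2r^2),\\
g&=\Gamma(5/4)\sqrt{2r/\beta_6}\;J_{1/4}(\beta_6^2/2r^2),
\end{align}
where $J_{\pm1/4}$ are Bessel functions. With $\xi[u]=\xi[f-ag]$, the right side of (\ref{norm}) is thus an explicit quadratic function of $a$. The large-argument form of the Bessel functions gives
\begin{equation}
Q(b)=\frac{b^3}{\beta_6^2}\,\frac{(a-\bar a)^2+\bar a^2}{\bar a}
\Big[1+O\Big(\frac{b^2}{\beta_6^2}+\frac{|\epsilon|b^6}{\beta_6^4}\Big)\Big],
\end{equation}
uniformly in $a$. Equation~(\ref{vdw}) follows.

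\end{document}
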